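\documentclass[11pt,oneside]{amsart}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Asc}{Asc}
\DeclareMathOperator{\PF}{PF}
\DeclareMathOperator{\LPF}{LPF}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\SA}{\mathbb{A}}
\newcommand{\SB}{\mathbb{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}

\title{Elementary positivity of Delta and Theta operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

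\begin{document}

\begin{abstract}
We prove that Delta and Theta operators act on the elementary basis by matrices whose entries are polynomials in $q+t-1$ and $(q-1)(1-t)$ with nonnegative integer coefficients. This holds for $\Delta_F$ when $F$ is monomial positive and for $\Theta_G$ when $G$ is Schur positive. With $q+t-2$ in place of $q+t-1$, it holds for every monomial positive $G$. We also remove the specialization $t=1$ from both of the $\gamma$-parking function expansions of Iraci and Romero. It follows that their $e$-positivity conjecture is true at every real $t\in[0,1]$, and coefficientwise in $t$ modulo $(q-1)^3$. We do not settle the full conjecture, and we show that it cannot be verified one term of our expansion at a time.
\end{abstract}

\maketitle

\section{Introduction}

Many of the central symmetric functions of $q,t$-combinatorics are built from two families of operators, the Delta operators $\Delta_F$ of \cite{BGHT} and the Theta operators $\Theta_G$ of \cite{DIV}. Definitions are recalled in Section~\ref{sec:prelim}. The shuffle theorem \cite{CM} describes $\nabla e_n=\Delta_{e_n}e_n$, and the Delta theorem \cite{DM,BHMPS1} describes $\Delta_{e_k}e_n$. The Theta conjecture of \cite{II}, proved in \cite{BGLQZ}, describes $\Theta_{e_r}\Theta_{e_s}\nabla e_m$. Each of these results concerns one particular expression, and expands it in monomials.

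Expansions in the elementary basis carry more information, since $e$-positivity implies Schur positivity. They have mostly been found after setting one parameter equal to $1$. Let $M=(1-q)(1-t)$ and $\Xi G=M\Delta_{e_1}\Pi\, G[X/M]$. Iraci and Romero \cite{IR} expanded $\Delta_{m_\gamma}\Xi e_\lambda$ and $\Delta_{m_\gamma}\Xi s_\lambda$ at $t=1$ as sums over $\gamma$-parking functions. Further results at $q=1$ or $t=1$ are in \cite{DIIP,HT}.

For generic parameters, Iraci and Romero conjectured the following \cite[Conjecture~13.1]{IR}: if $F$ is monomial positive and $G$ is Schur positive, then $\Delta_F\Xi G|_{q=1+u}$ has $e$-coefficients in $\N[u,t]$. For $\Delta_{e_k}e_n$ this follows from the Delta theorem and the $e$-positivity of vertical strip LLT polynomials \cite{DA}. The positivity does not belong to the operators themselves, since $\nabla e_{11}=e_{11}+u(1-t)e_2$.

Our main result is that the operators do become positive in a different pair of parameters. Put
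\[
\beta=q+t-1,\qquad \kappa=-M=(q-1)(1-t),
\]
and consider the semirings $\SA=\N[\beta,\kappa]\subset\SB=\N[\beta-1,\kappa]$. A symmetric function is \emph{$e$-positive over $\SA$} if its coefficients in the elementary basis lie in $\SA$, and likewise for $\SB$. Monomial positivity and Schur positivity will refer to coefficients in $\N$.

\begin{theorem}\label{thm:main}
Let $\lambda$ be any partition.
\begin{enumerate}
\item If $F$ is monomial positive and $G$ is Schur positive, then $\Delta_Fe_\lambda$, $\Theta_Ge_\lambda$ and $\Xi G$ are $e$-positive over $\SA$.
\item If $G$ is monomial positive, then $\Theta_Ge_\lambda$ and $\Xi G$ are $e$-positive over $\SB$.
\end{enumerate}
\end{theorem}

So every expression built from the $e_n$ and the $\Xi G$, by taking products and applying these operators in any order, is $e$-positive. Neither semiring can be made smaller, because
\[
\nabla e_2=e_{11}+\beta e_2,\qquad \nabla e_{11}=e_{11}+\kappa e_2,\qquad \Xi m_2=e_{11}+(\beta-1)e_2 .
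\]

The second result lifts Theorems 1.1 and 1.2 of \cite{IR} to all $q$ and $t$. The objects are unchanged. Their weight $q^{\area(p)}$ is replaced by an explicit polynomial $T_{a(p)}\in\SA$, which depends only on the column heights $a(p)$ of the area region.

\begin{theorem}\label{thm:expansion}
For all partitions $\lambda\neq\varnothing$ and $\gamma$,
\[
\Delta_{m_\gamma}\Xi e_\lambda=\sum_{p\in\PF^\gamma_\lambda}T_{a(p)}\,e_{\eta(p)},
\qquad
\Delta_{m_\gamma}\Xi s_\lambda=\sum_{p\in\LPF^\gamma_{\lambda'}}T_{a(p)}\,e_{\eta(p)} .
\]
\end{theorem}

These two theorems give the following part of the conjecture, with no restriction on $F$ or $G$.

\begin{theorem}\label{thm:conj}
Let $F$ be monomial positive and $G$ Schur positive, and write
\[
\Delta_F\Xi G\big|_{q=1+u}=\sum_{\eta}\sum_{k\ge0}c_{\eta,k}(t)\,u^ke_\eta .
\]
\begin{enumerate}
\item Every $c_{\eta,k}$ lies in $\N[t,1-t]$. In particular, it is nonnegative on $[0,1]$.
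\item If $k\le2$, then $c_{\eta,k}\in\N[t]$.
\end{enumerate}
\end{theorem}

The conjecture asserts (2) for every $k$, and we do not prove this. Theorem~\ref{thm:negative} exhibits an obstruction: a single weight $T_a$ can be negative at $q=t=2$.

The proofs use one operator $Z$ on $\Lambda[y]$, whose matrix is visibly positive. We extend the Delta and Theta operators to $\Lambda[y]$ and show that they act on words in $y$ and $Z$ by positive substitutions. Several ingredients are known.
\begin{itemize}
\item Up to normalization, $Z$ is the operator $z_1$ of the Dyck path algebra \cite{CM}. Its eigenbasis appears in \cite{CGM}, and \cite{NS} studies a related Lax operator.
\item Words in $y$ and $Z$ give the operators of Negu\c{t} \cite{Neg}, which are applied to Delta operators in \cite{BHMPS1,BHMPS2} and \cite{BBD}. Our weight is a sum of Tesler type, as in \cite{GN}.
\item Commutation relations between the $\Theta_{e_k}$ and Negu\c{t} operators were obtained in \cite{DIIP}.
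\item For Jack polynomials, Chapuy and Do{\l}\k{e}ga \cite{CD} derived positivity in $b=\alpha-1$ from an operator of the same kind. Their argument is the model for ours.
\end{itemize}
We prove the properties of $Z$ that we need directly, from two standard facts about Macdonald polynomials.

\section{Combinatorial definitions}\label{sec:comb}

\subsection{Words}
Let $w=(w_1,\dots,w_n)$ be a word in the positive integers. Its \emph{ascent set} is $\Asc(w)=\{i<n\mid w_i<w_{i+1}\}$. It has \emph{content} $\lambda$ if each letter $j$ occurs $\lambda_j$ times. It is a \emph{lattice word} if, for all $j$, no prefix contains more letters $j+1$ than letters $j$. We write $\mathbf 1(A)$ for $1$ if $A$ is true and $0$ otherwise.

\subsection{$\gamma$-parking functions}
Let $P$ and $Q$ be paths of North and East steps from $(0,0)$ to $(m,n)$, with $P$ weakly above $Q$. Write $a(P,Q)=(a_1,\dots,a_m)$, where $a_i$ is the number of cells between the paths in the $i$th column. Let $\eta(P)$ be the list of lengths of the maximal runs of North steps of $P$.

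\begin{definition}\label{def:pf}
Let $\lambda\vdash n$. A \emph{$\gamma$-parking function of content $\lambda$} is a triple $p=(w,l,P)$ in which
\begin{enumerate}
\item $w$ is a word of content $\lambda$;
\item $l\in\N^n$ has nonzero entries that rearrange to $\gamma$;
\item $P$ lies weakly above, and has the same endpoints as, the path
\[
Q=NE^{b_1}NE^{b_2}\cdots NE^{b_n},\qquad b_i=l_i+\mathbf 1(i\in\Asc(w)).
\]
\end{enumerate}
We set $a(p)=a(P,Q)$, $\area(p)=|a(p)|$ and $\eta(p)=\eta(P)$. These triples form the set $\PF^\gamma_\lambda$. Those for which $w$ is a lattice word form $\LPF^\gamma_\lambda$.
\end{definition}

These are the objects of \cite{IR} in a reduced form. The bijection $\iota$ of \cite[Section~9]{IR} sends a $\gamma$-parking function to a labeled polyomino with bottom path $E\,E^{b_1}N\cdots E^{b_n}N$. Delete the last step of both paths of this polyomino, and change the first step of the bottom path to $N$. This gives the pair $(P,Q)$, with the same area and the same $\eta$.

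\subsection{The weight}
Let $[j]=(q^j-t^j)/(q-t)$, and define
\begin{align*}
\phi(x)&=\sum_{j\ge0}\phi_jx^j=\frac{(1-x)(1-qtx)}{(1-qx)(1-tx)}=1+\frac{\kappa x}{(1-qx)(1-tx)},\\
\psi(x)&=\sum_{j\ge0}\psi_jx^j=\frac{\phi(x)}{1-qtx}=\frac{1-x}{(1-qx)(1-tx)} .
\end{align*}
Thus $\phi_0=1$, $\phi_j=\kappa[j]$ for $j\geq1$, and $\psi_j=[j+1]-[j]$.

\begin{lemma}\label{lem:coeff}
For all $j\geq0$, we have $\phi_j,\psi_j\in\SA$ and $\psi_j-1\in\SB$.
\end{lemma}

\begin{proof}
Since $[j+2]=(q+t)[j+1]-qt[j]$ and $\kappa=\beta-qt$, we have
\begin{equation}\label{eq:rec}
[j+1]=[j]+\psi_j,\qquad \psi_{j+1}=\beta\psi_j+\kappa[j],
\end{equation}
with $[0]=0$ and $\psi_0=1$. Hence $[j],\psi_j\in\SA$ by induction. The last claim follows from $\psi_{j+1}-1=(\psi_j-1)+(\beta-1)\psi_j+\kappa[j]$.
\end{proof}

\begin{definition}\label{def:weight}
For an interval $I\subseteq\{1,\dots,m\}$, let $x_I=\prod_{i\in I}x_i$. The \emph{weight} $T_a$ of $a\in\N^m$ is the coefficient of $x^a$ in
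\[
\cT=\prod_{i=1}^m\psi(x_i)\prod_{|I|\ge2}\phi(x_I).
\]
Equivalently,
\[
T_a=\sum\ \prod_{|I|=1}\psi_{n_I}\prod_{|I|\ge2}\phi_{n_I},
\]
summed over all ways of giving each interval $I$ a multiplicity $n_I\ge0$ such that $\sum_{I\ni i}n_I=a_i$ for every $i$.
\end{definition}

By Lemma~\ref{lem:coeff}, $T_a\in\SA$. At $t=1$ we have $\kappa=0$ and $\psi_j=q^j$, so $T_a=q^{|a|}$.

\begin{example}
We have $T_{(1)}=\beta$, $T_{(2)}=T_{(1,1)}=\beta^2+\kappa$ and $T_{(2,1)}=\beta^3+2\beta\kappa$.
\end{example}

\section{Symmetric function preliminaries}\label{sec:prelim}

Let $\Lambda$ be the ring of symmetric functions over $\K=\mathbb Q(q,t)$, and let $\Ht_\mu$ be the modified Macdonald basis. We set $e_m=0$ for $m<0$. A cell $c$ with coarm $a'$ and coleg $l'$ has weight $\chi_c=q^{a'}t^{l'}$. Put
\[
B_\mu=\sum_{c\in\mu}\chi_c,\qquad \Pi_\mu=\prod_{c\in\mu/(1)}(1-\chi_c).
\]
The operators $\Delta_F$ and $\Pi$ multiply $\Ht_\mu$ by $F[B_\mu]$ and $\Pi_\mu$ respectively, and $\nabla=\Delta_{e_n}$ in degree $n$.

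Write $G^*=G[X/M]$. In positive degree, $\Theta_G=\Pi G^*\Pi^{-1}$. As usual, $\Theta_G1$ is the constant term of $G$. Finally, $\Xi G=M\Delta_{e_1}\Pi G^*$, and $\Xi e_n=e_n$ for $n\geq1$ \cite{IR}.

Let $\sigma\colon\Lambda\to\Lambda[y]$ be the algebra homomorphism given by
\[
\sigma(p_k)=p_k+(1-q^k)(1-t^k)(-y)^k .
\]
Exponentiating gives
\begin{equation}\label{eq:sigma}
\sigma(e_m)=\sum_{j\ge0}\phi_j\,y^je_{m-j}\qquad(m\in\mathbb Z).
\end{equation}
Let $\pi\colon\Lambda[y^{\pm1}]\to\Lambda$ be the $\Lambda$-linear map with $\pi(y^m)=e_m$. We regard $y$ also as the operator of multiplication by $y$, and set $D_m=\pi y^m\sigma$ for $m\in\mathbb Z$. The two facts we need are the following.
\begin{enumerate}
\item[(F1)] $D_0=1-M\Delta_{e_1}$ \cite[Theorem~1.2]{GHT}.
\item[(F2)] If $\mu$ is obtained from $\nu$ by adding a cell, then $\Ht_\mu$ has a nonzero coefficient in $e_1\Ht_\nu$. This follows from the product formula in the Pieri rule \cite[VI~(6.24)]{Mac}.
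\end{enumerate}

We also use ribbon Schur functions in a second alphabet $Y$; see \cite[Sections~7.19 and~7.23]{Sta}. For $S\subseteq\{1,\dots,n-1\}$, let $r_S$ be the generating function of words of length $n$ with descent set $S$. This function is symmetric, so reversing the alphabet shows that it also counts words with ascent set $S$. Its Schur coefficients count standard tableaux with descent set $S$. Recording the row of each entry turns these tableaux into lattice words with ascent set $S$. Therefore
\begin{equation}\label{eq:ribboncoeff}
\begin{aligned}
[m_\lambda]\,r_S&=\#\{\text{words $w$ of content $\lambda$ with }\Asc(w)=S\},\\
[s_\lambda]\,r_S&=\#\{\text{lattice words $w$ of content $\lambda$ with }\Asc(w)=S\}.
\end{aligned}
\end{equation}
For $J\subseteq\{1,\dots,n-1\}$, let $\alpha(J)$ be the composition of $n$ with partial sums $J$. Then $h_{\alpha(J)}=\sum_{S\subseteq J}r_S$ and $e_{\alpha(J)}=\sum_{S\supseteq J^c}r_S$. Comparing coefficients of $r_S$ gives
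\begin{equation}\label{eq:ribbon}
\sum_Sr_S\prod_{i\in S}z_i=\sum_Jh_{\alpha(J)}\prod_{i\in J}z_i\prod_{i\notin J}(1-z_i)=\sum_Je_{\alpha(J)}\prod_{i\notin J}(z_i-1).
\end{equation}

\section{An operator on $\Lambda[y]$}

Let $V=\Lambda[y]$, graded with $\deg y=1$. We view $\Lambda$ as a subspace of $V$, so that $\pi$ is an operator on $V$.

\begin{definition}
Let $Z\colon V\to V$ be the degree-preserving operator
\begin{equation}\label{eq:Z}
Z(Fy^m)=\sigma(F)\sum_{j=0}^m\psi_j\,y^je_{m-j}\qquad(F\in\Lambda).
\end{equation}
\end{definition}

In particular, $Z$ agrees with $\sigma$ on $\Lambda$. Since $\psi(x)=\phi(x)/(1-qtx)$, equation \eqref{eq:sigma} shows that $Zv=\sum_{c\ge0}(qty)^c\,\sigma\pi(y^{-c}v)$. Hence
\begin{equation}\label{eq:Zy}
Zy=qt\,yZ+\sigma\pi y,\qquad Zy^j\sigma=\sum_{c\ge0}(qty)^c\,\sigma D_{j-c}\quad(j\ge0).
\end{equation}

For integers $a$ and $b$, put $D_{a,b}=\sum_{c\ge0}(qt)^cD_{a+c}D_{b-c}$. This sum is finite on any given input. By \eqref{eq:Zy}, $\pi y^aZy^b\sigma=D_{a,b}$ when $b\ge0$.

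Write $\sigma_i$ for $\sigma$ in the variable $y_i$, and let $\boldsymbol\pi$ replace every $y_i^m$ by $e_m$. Repeated use of \eqref{eq:sigma} gives
\begin{equation}\label{eq:product}
D_{k_0}\cdots D_{k_m}F=\boldsymbol\pi\Big(y_0^{k_0}\cdots y_m^{k_m}\prod_{i<j}\phi(y_i/y_j)\;\sigma_0\cdots\sigma_mF\Big).
\end{equation}
Only finitely many monomials on the right survive $\boldsymbol\pi$.

\begin{lemma}\label{lem:comm}
For $m\geq0$,
\[
[\Delta_{e_1},D_m]=\sum_{i=1}^mD_{i,m-i},\qquad[\Delta_{e_1},D_{-m}]=-\sum_{i=1}^mD_{i-m,-i}.
\]
\end{lemma}

\begin{proof}
Let $k\in\mathbb Z$ and $x=y_0/y_1$. By \eqref{eq:product},
\[
[D_0,D_k]F=\boldsymbol\pi\big((y_1^k-y_0^k)\phi(x)\,\sigma_0\sigma_1F\big),\qquad
D_{a,b}F=\boldsymbol\pi\big(y_0^ay_1^b\,\psi(x)\,\sigma_0\sigma_1F\big).
\]
Let $g_k=y_0(y_1^k-y_0^k)/(y_1-y_0)$. The definitions of $\phi$ and $\psi$ give
\[
(y_1^k-y_0^k)\phi(x)=(y_1^k-y_0^k)+\kappa\,g_k\,\psi(x).
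\]
The first summand is antisymmetric in $y_0,y_1$, while $\sigma_0\sigma_1F$ and $\boldsymbol\pi$ are symmetric. It therefore contributes $0$. To conclude, use $D_0=1+\kappa\Delta_{e_1}$ together with
\[
g_m=\sum_{i=1}^my_0^iy_1^{m-i},\qquad g_{-m}=-\sum_{i=1}^my_0^{i-m}y_1^{-i}.\qedhere
\]
\end{proof}

The map $\sigma$ extends to a $\K[y]$-linear automorphism of $V$, so $V=\bigoplus_{m\ge0}y^m\sigma(\Lambda)$. Hence there is a unique operator $L$ on $V$ with
\begin{equation}\label{eq:L}
L\sigma=\sigma\Delta_{e_1},\qquad Ly=y(L+Z).
\end{equation}
It preserves degree, and is given explicitly by
\begin{equation}\label{eq:Lexplicit}
Ly^m\sigma=y^m\sigma\Delta_{e_1}+\sum_{i=1}^my^iZy^{m-i}\sigma .
\end{equation}

\begin{lemma}\label{lem:L}
We have $\pi L=\Delta_{e_1}\pi$ and $LZ=ZL$.
\end{lemma}

\begin{proof}
By \eqref{eq:Lexplicit} and Lemma~\ref{lem:comm},
\[
\pi Ly^m\sigma=D_m\Delta_{e_1}+\sum_{i=1}^mD_{i,m-i}=\Delta_{e_1}\pi y^m\sigma .
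\]
This proves the first claim. It also shows that $L$ commutes with $\sigma\pi$.

Let $C=[L,Z]$. Taking the commutator of $L$ with the first identity of \eqref{eq:Zy} gives
\[
Cy+ZyZ=qt\,yZ^2+qt\,yC+\sigma\pi yZ .
\]
The same identity gives $ZyZ=qt\,yZ^2+\sigma\pi yZ$, so $Cy=qt\,yC$. It therefore suffices to show that $C\sigma=0$.

From $Z\sigma=\sum_a(qty)^a\sigma D_{-a}$, together with \eqref{eq:Lexplicit} and \eqref{eq:Zy}, we get
\[
C\sigma=\sum_{a\ge0}(qty)^a\sigma[\Delta_{e_1},D_{-a}]+\sum_{a\ge i\ge1}\ \sum_{c\ge0}(qt)^{a+c}y^{i+c}\,\sigma D_{a-i-c}D_{-a}.
\]
In the last sum put $m=i+c$ and sum over $a\geq i$. This yields
\[
C\sigma=\sum_{m\ge0}(qty)^m\,\sigma\Big([\Delta_{e_1},D_{-m}]+\sum_{i=1}^mD_{i-m,-i}\Big),
\]
which is $0$ by Lemma~\ref{lem:comm}.
\end{proof}

\begin{proposition}\label{prop:spectrum}
The space $V$ has a basis $\{v_{\nu,c}\}$, indexed by a partition $\nu$ and a cell $c$ that can be added to $\nu$, such that
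\[
\deg v_{\nu,c}=|\nu|,\qquad Lv_{\nu,c}=B_\nu v_{\nu,c},\qquad Zv_{\nu,c}=\chi_cv_{\nu,c}.
\]
If $V_\nu$ is the span of the $v_{\nu,c}$ for fixed $\nu$, then
\[
\Ht_\nu\in V_\nu,\qquad \pi V_\nu\subseteq\K\Ht_\nu,\qquad y\,v_{\nu,c}\in V_{\nu\cup c}.
\]
\end{proposition}

\begin{proof}
Let $\nu\vdash n$ and $\mu=\nu\cup c$. Let $W$ be the $B_\nu$-eigenspace of $L$ in degree $n$. It is stable under $Z$ and contains $\sigma\Ht_\nu$.

Let $\ell(v)$ be the coefficient of $\Ht_\mu$ in $\pi yv$. Since $\pi y(L+Z)=\pi Ly=\Delta_{e_1}\pi y$, every $v\in W$ satisfies
\[
\ell(Zv)=(B_\mu-B_\nu)\,\ell(v)=\chi_c\,\ell(v).
\]
From $\sigma(e_1)=e_1+\kappa y$ and (F1) we get $D_1=[\Delta_{e_1},e_1]$. So $\ell(\sigma\Ht_\nu)$ is $\chi_c$ times the coefficient of $\Ht_\mu$ in $e_1\Ht_\nu$, which is nonzero by (F2). Thus $\chi_c$ is an eigenvalue of $Z$ on $W$. Let $v_{\nu,c}$ be a corresponding eigenvector.

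The pairs $(B_\nu,\chi_c)$ are distinct, so these vectors are linearly independent. Choosing $(\nu,c)$ amounts to choosing $\mu\vdash n+1$ and one of its distinct part sizes. Deleting a part of that size gives a bijection with partitions of size at most $n$. The number of these is the dimension of $V$ in degree $n$, so we have a basis.

It follows that $Z$ is invertible and that $V_\nu=\ker(L-B_\nu)$. Hence $\Ht_\nu=Z^{-1}\sigma\Ht_\nu$ lies in $V_\nu$. The other two claims follow from $\pi L=\Delta_{e_1}\pi$ and $Ly=y(L+Z)$.
\end{proof}

\section{Commutation relations}

Consider any operator that multiplies each $\Ht_\nu$ by a scalar. We extend it to $V$ by letting it act on $V_\nu$ by the same scalar, and we keep the same name. By Proposition~\ref{prop:spectrum}, the extension commutes with $Z$ and $\pi$.

\subsection{Delta operators}
For a polynomial $f(z)=\sum_bf_bz^b$, let $\Delta[f]$ be the operator with eigenvalues $\prod_{c\in\nu}f(\chi_c)$. If $f_0=1$, then
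\[
\Delta[f]=\sum_\gamma f_{\gamma_1}f_{\gamma_2}\cdots\,\Delta_{m_\gamma}.
\]
Since $yv_{\nu,c}\in V_{\nu\cup c}$, we obtain the following.

\begin{proposition}\label{prop:delta}
On $V$ we have $\Delta[f]\,y=y\,f(Z)\,\Delta[f]$.
\end{proposition}

Let $V_+$ be the part of $V$ of positive degree. In the same way,
\begin{equation}\label{eq:Pi}
\Pi\,y=y(1-Z)\,\Pi\quad\text{on }V_+ .
\end{equation}
The vector $y\in V_{(1)}$ is fixed by $\Pi$. Both $\Pi$ and $1-Z$ are invertible on $V_+$, because $\chi_c\ne1$ whenever $c$ is added to a nonempty partition.

\subsection{Theta operators}
We now work with formal series in the alphabet $Y$. Let
\begin{equation}\label{eq:Omega}
\Omega=\sum_\lambda e_\lambda[Y]\,m_\lambda^*=\sum_\lambda m_\lambda[Y]\,e_\lambda^*=\sum_\lambda s_{\lambda'}[Y]\,s_\lambda^*,
\qquad H(y)=\sum_{k\geq0}h_k[Y]\,y^k .
\end{equation}
The first three sums agree by the dual Cauchy identity, and
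\[
\Omega=\exp\sum_{k\ge1}\frac{(-1)^{k-1}}{k}\,p_k[Y]\,p_k^* .
\]
Since $\sigma(p_k^*)=p_k^*+(-y)^k$, we get $\sigma(\Omega)=\Omega/H(y)$. By \eqref{eq:Z}, multiplication by $\Omega$ therefore satisfies
\begin{equation}\label{eq:OmegaZ}
\Omega Z=H(y)\,Z\,\Omega .
\end{equation}

Define $\Theta=\Pi\,\Omega\,\Pi^{-1}$ on $V_+$, and $\Theta1=1$. This operator commutes with $\pi$. Its restriction to $\Lambda$ is
\begin{equation}\label{eq:Thetaseries}
\Theta=\sum_\lambda e_\lambda[Y]\,\Theta_{m_\lambda}=\sum_\lambda s_{\lambda'}[Y]\,\Theta_{s_\lambda}.
\end{equation}

Set
\[
U=\sum_{k\ge1}h_k[Y]\,\big(y(1-Z)\big)^{k-1}y,\qquad \cR=U+UZU+UZUZU+\cdots .
\]
Then
\begin{equation}\label{eq:U}
H\big(y(1-Z)\big)=1+U(1-Z),\qquad(1-UZ)^{-1}=1+\cR Z .
\end{equation}

Consider a term of $\cR$ with $n$ factors $y$. Two consecutive factors $y$ are separated by $1-Z$ if they come from the same $U$, and by $Z$ otherwise. Apply \eqref{eq:ribbon}, with $z_i$ standing for $Z$ in the $i$th gap. This gives
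\begin{align}
\cR&=\sum_{n\ge1}\sum_S r_S[Y]\;yZ^{\mathbf 1(1\in S)}y\cdots yZ^{\mathbf 1(n-1\in S)}y\label{eq:Rribbon}\\
&=\sum_{n\ge1}\sum_J e_{\alpha(J)}[Y]\;y(Z-1)^{\mathbf 1(1\notin J)}y\cdots y(Z-1)^{\mathbf 1(n-1\notin J)}y,\label{eq:Re}
\end{align}
where $S$ and $J$ range over the subsets of $\{1,\dots,n-1\}$.

\begin{proposition}\label{prop:theta}
We have
\[
\sum_\lambda e_\lambda[Y]\,\Xi m_\lambda=\pi\,\cR\,1,
\qquad\text{and}\qquad
\Theta\,y=y\,(1+\cR Z)\,\Theta\quad\text{on }V.
\]
\end{proposition}

\begin{proof}
Regard $\Omega$ as a vector, and let $\Omega_+=\Omega-1$ and $\xi=(1-Z)\Pi\Omega_+$. Applying \eqref{eq:OmegaZ} to $1=Z1$ gives $\Omega=H(y)Z\Omega$, that is,
\[
(1-Z)\Omega_+=\big(H(y)-1\big)(1+Z\Omega_+).
\]
Apply $\Pi$ to this identity. By \eqref{eq:Pi}, the vector $(H(y)-1)1$ becomes $U1$. The vector $(H(y)-1)Z\Omega_+$ becomes $U(1-Z)Z\Pi\Omega_+=UZ\xi$. Thus $\xi=U1+UZ\xi$, and so
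\[
\xi=\cR1 .
\]
By (F1),
\[
M\Delta_{e_1}\Omega=\Omega-\pi\sigma\Omega=\pi(1-Z)\Omega_+ .
\]
Applying $\Pi$ gives the first identity.

We check the second identity first on the vector $1$:
\[
\Theta y1=\Pi(y+y\Omega_+)=y(1+\xi)=y(1+\cR Z)1 .
\]
Now work on $V_+$. Equations \eqref{eq:Pi} and \eqref{eq:OmegaZ} give $\Theta Z=H(y(1-Z))Z\Theta$. By \eqref{eq:U}, this means
\begin{equation}\label{eq:ThetaZ}
\Theta(1-Z)=(1-UZ)(1-Z)\Theta .
\end{equation}
The operator $y$ commutes with $\Omega$, so $y(1-Z)=\Pi y\Pi^{-1}$ commutes with $\Theta$. Using \eqref{eq:ThetaZ},
\[
\Theta y=y(1-Z)\,\Theta\,(1-Z)^{-1}=y(1-UZ)^{-1}\Theta=y(1+\cR Z)\Theta .\qedhere
\]
\end{proof}

For $F\in\Lambda$ we have $e_mF=\pi y^mF$. The two propositions therefore determine both families of operators on the elementary basis.

\begin{corollary}\label{cor:words}
For $\lambda=(\lambda_1,\dots,\lambda_\ell)$,
\begin{align*}
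\Delta[f]\,e_\lambda&=\pi\big(yf(Z)\big)^{\lambda_1}\cdots\,\pi\big(yf(Z)\big)^{\lambda_\ell}\,1,\\
\Theta\,e_\lambda&=\pi\,(y+y\cR Z)^{\lambda_1}\cdots\,\pi\,(y+y\cR Z)^{\lambda_\ell}\,1 .
\end{align*}
\end{corollary}

\section{Positivity}

\begin{lemma}\label{lem:pos}
In the basis $\{e_\lambda y^m\}$ of $V$, the matrices of $y$, $\pi$ and $Z$ have entries in $\SA$. The matrix of $Z-1$ has entries in $\SB$.
\end{lemma}

\begin{proof}
The operators $y$ and $\pi$ send basis vectors to basis vectors. For $Z$, use \eqref{eq:sigma}, \eqref{eq:Z} and Lemma~\ref{lem:coeff}. Since $\phi_0=1$, the expansion of $Z(e_\lambda y^m)$ contains the term $\psi_me_\lambda y^m$, and its other terms have coefficients in $\SA\subset\SB$. Finally, $\psi_m-1\in\SB$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $f_0=1$, and extract the coefficient of $f_{\gamma_1}f_{\gamma_2}\cdots$ in the first formula of Corollary~\ref{cor:words}. This writes $\Delta_{m_\gamma}e_\lambda$ as a sum of words in $\pi$, $y$ and $Z$, applied to $1$. By Lemma~\ref{lem:pos}, it is $e$-positive over $\SA$.

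Next insert \eqref{eq:Rribbon} into the second formula of Corollary~\ref{cor:words}, and into $\pi\cR1$. Each word in $\pi$, $y$ and $Z$ is now multiplied by a product of ribbon Schur functions in $Y$. Such a product is Schur positive. By \eqref{eq:Omega} and \eqref{eq:Thetaseries}, the coefficients of $s_{\mu'}[Y]$ in the two expressions are $\Theta_{s_\mu}e_\lambda$ and $\Xi s_\mu$. Both are therefore $e$-positive over $\SA$, which proves (1).

For (2), insert \eqref{eq:Re} instead. The words now involve $\pi$, $y$, $Z$ and $Z-1$, and their coefficients are elementary symmetric functions in $Y$. Extracting the coefficient of $e_\mu[Y]$ shows that $\Theta_{m_\mu}e_\lambda$ and $\Xi m_\mu$ are $e$-positive over $\SB$.
\end{proof}

\section{Combinatorial expansions}

For $\delta=(\delta_0,\dots,\delta_m)\in\N^{m+1}$, let
\[
Q_\delta=N^{\delta_0}EN^{\delta_1}\cdots EN^{\delta_m},\qquad
D_\delta1=\pi\,y^{\delta_0}Zy^{\delta_1}\cdots Zy^{\delta_m}\,1 .
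\]
So each North step of the path corresponds to a letter $y$, and each East step to a letter $Z$.

\begin{proposition}\label{prop:paths}
We have
\[
D_\delta1=\sum_PT_{a(P,Q_\delta)}\,e_{\eta(P)},
\]
summed over the paths $P$ that lie weakly above $Q_\delta$ and have the same endpoints.
\end{proposition}

\begin{proof}
Put $c_0=c_{m+1}=0$. Since $1=\sigma(1)$, repeated use of \eqref{eq:Zy} gives
\[
D_\delta1=\sum_{c_1,\dots,c_m\ge0}(qt)^{c_1+\dots+c_m}\,D_{\delta_0+c_1-c_0}\cdots D_{\delta_m+c_{m+1}-c_m}\,1 .
\]
Set $x_i=y_{i-1}/y_i$. By \eqref{eq:product},
\[
D_\delta1=\boldsymbol\pi\Big(y^\delta\,\prod_{i=1}^m\frac1{1-qtx_i}\prod_{i<j}\phi(y_i/y_j)\Big)=\boldsymbol\pi\big(y^\delta\,\cT\big).
\]
With $a_0=a_{m+1}=0$, the monomial $x^a$ contributes $T_a\prod_{i=0}^me_{\delta_i+a_{i+1}-a_i}$. This vanishes unless all the subscripts are nonnegative. When they are, they count the North steps on the successive vertical lines of the unique path $P$ with $a(P,Q_\delta)=a$.
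\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:expansion}]
Apply $\Delta[f]$ to the first identity of Proposition~\ref{prop:theta}, with $\cR$ written as in \eqref{eq:Rribbon}. By Proposition~\ref{prop:delta}, every $y$ is replaced by $yf(Z)$. Take $f_0=1$ and extract the coefficient of $f_{\gamma_1}f_{\gamma_2}\cdots$. In degree $n$ this gives
\[
\sum_{\lambda\vdash n}m_\lambda[Y]\,\Delta_{m_\gamma}\Xi e_\lambda
=\sum_{\lambda\vdash n}s_{\lambda'}[Y]\,\Delta_{m_\gamma}\Xi s_\lambda
=\sum_S\sum_l r_S[Y]\;\pi\,yZ^{b_1}\cdots yZ^{b_n}\,1 .
\]
Here $l$ is as in Definition~\ref{def:pf}, and $b_i=l_i+\mathbf 1(i\in S)$. Expand each word by Proposition~\ref{prop:paths}, and extract the coefficients of $m_\lambda[Y]$ and $s_{\lambda'}[Y]$ using \eqref{eq:ribboncoeff}.
\end{proof}

\begin{example}
The lattice words of content $(2,1)$ are $112$ and $121$. For $\gamma=\varnothing$, their bottom paths are $NNEN$ and $NENN$. Hence
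\[
\Xi s_{21}=\big(e_{21}+T_{(1)}e_3\big)+\big(e_{21}+T_{(1)}e_{21}+T_{(2)}e_3\big)=(2+\beta)\,e_{21}+(\beta+\beta^2+\kappa)\,e_3 .
\]
\end{example}

\section{The substitution $q=1+u$}

Under this substitution, $\beta=u+t$ and $\kappa=u(1-t)$. Thus $\SA\subseteq\N[u,t,1-t]$, and Theorem~\ref{thm:conj}(1) follows from Theorem~\ref{thm:main}(1). By Theorem~\ref{thm:expansion}, part (2) follows from the next proposition.

\begin{proposition}\label{prop:loworder}
For every $a\in\N^m$, the coefficients of $u^0$, $u^1$ and $u^2$ in $T_a|_{q=1+u}$ lie in $\N[t]$.
\end{proposition}

\begin{proof}
The coefficients are integer polynomials, so it suffices to prove nonnegativity. Put $x_{m+1}=0$ and $a_{m+1}=0$. Taking logarithms of $\phi$ and $\psi$ gives
\[
\cT=\prod_{i=1}^m\frac1{1-tx_i}\;\exp\Big(\sum_{k\ge1}\frac{q^k-1}kJ_k\Big),\qquad
J_k=\sum_{1\le i\le r\le m}\big(x_{[i,r]}^k-t^kx_{[i,r+1]}^k\big).
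\]
Modulo $u^3$, the exponential equals
\begin{equation}\label{eq:expand}
1+u\sum_kJ_k+\frac{u^2}2\Big(\sum_k(k-1)J_k+\Big(\sum_kJ_k\Big)^2\Big).
\end{equation}
The coefficient of $x^a$ in $x^b/\prod_i(1-tx_i)$ is $t^{|a|-|b|}$ if $b\le a$, and $0$ otherwise. In particular, the coefficient of $u^0$ is $t^{|a|}$.

Call $\rho=(k,[i,r])$ a \emph{brick} of height $k$ and area $|\rho|=k(r-i+1)$, and let $\rho^+=(k,[i,r+1])$. A list of bricks \emph{fits} if, for every $j$, the heights of the bricks that cover column $j$ sum to at most $a_j$. Call $\rho$ \emph{maximal} if $\rho$ fits and $\rho^+$ does not.

Then $J_k$ contributes $\sum t^{|a|-|\rho|}$ to $T_a$, summed over the maximal bricks of height $k$. This settles the coefficient of $u^1$.

In the square in \eqref{eq:expand}, an ordered pair of bricks contributes $\varepsilon(\rho,\tau)\,t^{|a|-|\rho|-|\tau|}$, where
\[
\varepsilon(\rho,\tau)=\mathbf 1(\rho,\tau\text{ fit})-\mathbf 1(\rho^+,\tau\text{ fit})-\mathbf 1(\rho,\tau^+\text{ fit})+\mathbf 1(\rho^+,\tau^+\text{ fit}).
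\]
We have $\varepsilon=1$ if the pair fits and neither brick can be extended. We have $\varepsilon=-1$ if each brick can be extended but not both together. In all other cases $\varepsilon=0$.

Suppose $\varepsilon(\rho,\tau)=-1$. Fitting is checked one column at a time, so the two bricks end in the same column. Write $\rho=(k,[i,r])$ and $\tau=(k',[i',r])$. Then $a_{r+1}<k+k'$. We cancel these negative terms in two cases.

\emph{Case $i=i'$.} The brick $(k+k',[i,r])$ is maximal and has area $|\rho|+|\tau|$. A maximal brick of height $K$ arises in this way from at most $K-1$ ordered pairs. These terms are therefore absorbed by $\sum_K(K-1)J_K$.

\emph{Case $i\neq i'$.} By symmetry, assume $i<i'$. Replace the pair by
\[
\tau_1=(k+k',[i',r]),\qquad \rho_0=(k,[i,i'-1]).
\]
The new pair has the same column sums, so it fits and has the same total area. As long as the shorter brick can be extended in the presence of $\tau_1$, translate it one column to the right. Each translate still fits. The process ends at a brick $\rho_1$ that cannot be extended. The brick $\tau_1$ cannot be extended either, since $a_{r+1}<k+k'$. Hence $\varepsilon(\rho_1,\tau_1)=1$.

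The unordered pair $\{\rho_1,\tau_1\}$ determines $\{\rho,\tau\}$. Indeed, the taller brick gives $k+k'$, $i'$ and $r$, and the shorter one gives $k$ and $i'-i$. Both unordered pairs consist of two distinct bricks, so both occur twice in the square. Thus the remaining negative terms are cancelled by distinct positive ones.
\end{proof}

This termwise argument cannot be continued to all orders in $u$.

\begin{theorem}\label{thm:negative}
Let $a=(1^{15},10,1^{15})$. Then $T_a<0$ at $q=t=2$, so $T_a|_{q=1+u}\notin\N[u,t]$. Moreover, there is a partition $\delta$ for which $T_a$ is one of the $e$-coefficients of $D_\delta1$.
\end{theorem}

\begin{proof}
Classifying by the interval that covers the last column gives
\[
T_{(1^{j+1})}=\beta\,T_{(1^j)}+\kappa\sum_{i<j}T_{(1^i)} .
\]
Comparison with \eqref{eq:rec} shows that $T_{(1^j)}=\psi_j$ and $\sum_{j<n}T_{(1^j)}=[n]$.

Now take $a=(1^n,h,1^n)$ with $h\geq2$. Classify the terms of $T_a$ by the intervals of length at least $2$ that contain the middle column. There may be none, one ending there, one starting there, one of each, or one passing through. This gives
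\[
T_a=\psi_n^2\psi_h+2\kappa\,\psi_n[n]\,\psi_{h-1}+\kappa^2[n]^2\psi_{h-2}+\kappa\,[n]^2\psi_{h-1}.
\]
At $q=t=2$ we have $\kappa=-1$, $[j]=j2^{j-1}$ and $\psi_j=(j+2)2^{j-1}$. For $n=15$ and $h=10$, the value is
\[
2^{35}\,(13872-11220+2250-4950)=-48\cdot2^{35}.
\]

For the last claim, choose $\delta_0>\dots>\delta_{31}>30$ with consecutive differences greater than $30$. The numbers $\eta_i=\delta_i+a_{i+1}-a_i$ are positive and decreasing, with consecutive differences greater than $10$. Any other ordering of them has some partial sum that is smaller by more than $10$, so the corresponding path falls below $Q_\delta$. By Proposition~\ref{prop:paths}, the coefficient of $e_\eta$ in $D_\delta1$ is $T_a$.
\end{proof}

\section{Special cases}

\subsection{Iterated operators}
For monomial positive $F$, Theorem~\ref{thm:main} shows that the following are $e$-positive over $\SA$:
\[
\nabla^ke_\lambda,\qquad \Delta_Fe_n,\qquad \Theta_{s_\lambda}\nabla^ke_n,\qquad \Theta_{e_r}\Theta_{e_s}\nabla e_m,\qquad \Delta_F\Theta_{e_\lambda}e_1 .
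\]
The same is true of every longer composition of such operators. All of these functions are therefore $e$-positive, and hence Schur positive, at every real point with $q\ge1\ge t$ and $q+t\ge1$.

At $t=0$ we have $\beta=\kappa=q-1$. So on that line the operators of Theorem~\ref{thm:main}(1) preserve $e$-positivity over $\N[q-1]$.

\subsection{The super nabla operator}
The operator $\nabla_*$ of \cite{BHIR} sends $\Ht_\mu[X]$ to $\Ht_\mu[X]\Ht_\mu[Y]$. The Macdonald Cauchy identity gives $\nabla_*e_n=\sum_{\lambda\vdash n}e_\lambda[Y]\,\Xi m_\lambda$. Theorem~\ref{thm:main} then yields the following.

\begin{corollary}\label{cor:super}
For monomial positive $F$, the coefficients of $\Delta_F\nabla_*e_n$ in the basis $\{e_\eta[X]e_\lambda[Y]\}$ lie in $\SB$.
\end{corollary}

\subsection{Shifted Delta operators}
Let $\widehat\Delta_F$ multiply $\Ht_\mu$ by the value of $F$ at the $|\mu|$ numbers $\chi_c-1$, for $c\in\mu$. Replace $f(z)$ by $f(z-1)$ in Corollary~\ref{cor:words}, and apply Lemma~\ref{lem:pos}. This gives the following.

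\begin{corollary}\label{cor:shifted}
For monomial positive $F$, the function $\widehat\Delta_Fe_\lambda$ is $e$-positive over $\SB$.
\end{corollary}

Under $q=e^{\alpha\hbar}$ and $t=e^{-\hbar}$, the leading terms of $\beta-1$ and $\kappa$ are $(\alpha-1)\hbar$ and $\alpha\hbar^2$. The leading term of $\chi_c-1$ is $\hbar$ times the $\alpha$-content of $c$. Corollaries~\ref{cor:super} and~\ref{cor:shifted} are thus Macdonald analogues of the positivity in $b=\alpha-1$ proved in \cite{CD}. Related conjectures for Macdonald polynomials are stated in \cite{BD}.

\section{Concluding remarks}

The conjecture of Iraci and Romero remains open for the coefficients of $u^k$ with $k\ge3$. By Theorem~\ref{thm:expansion}, it is equivalent to
\[
\sum_{\substack{p\in\LPF^\gamma_\lambda\\ \eta(p)\text{ rearranges to }\eta}}T_{a(p)}\Big|_{q=1+u}\in\N[u,t]\qquad\text{for all partitions }\gamma,\lambda,\eta .
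\]
Every path $Q_\delta$ with positive parts, and so every pair in the proof of Theorem~\ref{thm:negative}, arises from some lattice parking function. A proof along these lines must therefore use cancellation between different paths.

Conjecture~13.2 of \cite{IR} asks for a $t$-statistic on pairs consisting of a $\gamma$-parking function and a set of its area cells. The proof of Proposition~\ref{prop:loworder} supplies one for sets of size at most $1$. The empty set receives $\area(p)$. The $k$th cell of column $i$ receives $\area(p)-|\rho|$, where $\rho$ is the maximal brick of height $k$ that starts in column $i$.

Finally, we ask whether $\nabla_*e_\lambda$ is $e$-positive over $\SB$ in both alphabets for every $\lambda$. Corollary~\ref{cor:super} gives the case $\lambda=(n)$. The general statement would be a Macdonald analogue of the positivity in the Matchings-Jack conjecture of Goulden and Jackson \cite{GJ}; compare \cite{BD}.

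\end{document}
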